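\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

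\begin{document}

\title[Singularities of surfaces of finite height]
{Singularities of normal surfaces of arbitrary degree (char=2, finite height)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximal number of singular points of a normal surface
of degree $d$ and of finite height in $\PP^3$, in characteristic $2$,
is $d^3/3+O(d^2)$. Our explicit upper bound specializes for $d=4$ to the
bound $12$ of Catanese and Sch\"utt for non-supersingular quartics.
The matching examples are ordinary nodal surfaces, obtained from a
Pfaffian construction peculiar to characteristic $2$.
We also bound, in any positive characteristic, the total Tjurina number
of a surface in terms of the corank of its Hasse--Witt matrix.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of singular points of a normal surface
$X\subset\PP^3_K$ of degree $d$, where $K$ is algebraically closed of
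characteristic $2$. The case of quartics was taken up by Catanese
\cite{cat21} and settled by Catanese and Sch\"utt:

\begin{theo}[\cite{CS2}, \cite{CS3}]
\label{theo:CS}
In characteristic $2$, the number of singular points of a normal quartic
is at most $14$. It is at most $12$ unless the minimal resolution is a
supersingular K3 surface. Both bounds are attained.
\end{theo}

The proof of the bound $12$ rests on elliptic fibrations, which are not
available on surfaces of general type. Our aim is to show that this bound
is nevertheless the first case of a phenomenon present in all degrees.

We say that a projective surface $X$ in characteristic $p>0$ has
\emph{finite height} if
\[
H^2(X,W\sO_X)=\varprojlim H^2(X,W_n\sO_X)
\]
is a finitely generated $W(K)$-module. For $X\subset\PP^3$ this is the
Cartier module of the formal Brauer group \cite{AM}. If the singularities
of $X$ are rational, it can be computed on a resolution.
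A K3 surface has finite height exactly when it is not supersingular in the
sense of Artin; for elliptic K3 surfaces this is equivalent to
$\rho\neq22$ \cite{artin}.
We write $a(X)$ for the corank of Frobenius on $H^2(X,\sO_X)$, that is,
of the Hasse--Witt matrix, and we call $X$ \emph{ordinary} if $a(X)=0$.
Ordinary surfaces have finite height.

Let $\mu_f(d)$ be the maximal number of singular points of a normal
surface of degree $d$ and of finite height in $\PP^3$, in
characteristic $2$. Put
\[
h(d)=4\binom d3+d=\frac{2d^3-6d^2+7d}{3},
\]
the Hodge number $h^{1,1}$ of a smooth surface of degree $d$.
Here is our main theorem.

\begin{theo}
\label{theo:main}
For all $d\geq4$,
\[
\frac12\,h\bigl(2\lfloor d/2\rfloor\bigr)\;\leq\;\mu_f(d)\;\leq\;
\frac12\,h(d)+\binom{d-1}2-1 .
\]
The lower bound is provided by ordinary surfaces having only nodes.
In particular,
\[
\mu_f(d)=\frac{d^3}{3}+O(d^2).
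\]
\end{theo}

For $d=4,5,6$ the upper bound gives $12,27,52$ singular points.
Over $\CC$, Chmutov's surfaces have about $\frac5{12}d^3$ nodes
\cite{chmutov}, Miyaoka's upper bound is about $\frac49d^3$
\cite{miyaoka}, and to our knowledge the true asymptotic behaviour is not
known. Thus surfaces of finite height in characteristic $2$ carry
substantially fewer singular points than complex ones.
The hypothesis on the height is essential: without it one finds about
$\frac12d^3$ nodes (Example \ref{ex:strange}).
We do not determine the exact value of $\mu_f(d)$ for $d\geq5$.

The construction behind the $12$-nodal quartics of \cite{CS3}, namely
$l_1\cdots l_d+q^2=0$, gives only about $\frac14d^3$ nodes.
To reach the constant $\frac13$ we introduce the following surfaces.
For a matrix $M$, let $M^{(2)}$ be the matrix obtained by squaring each
entry, and set
\[
\Theta=\begin{pmatrix}
0&x_2x_3&x_1x_3&x_1x_2\\
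x_2x_3&0&x_0x_3&x_0x_2\\
x_1x_3&x_0x_3&0&x_0x_1\\
x_1x_2&x_0x_2&x_0x_1&0
\end{pmatrix}.
\]

\begin{theo}
\label{theo:pf}
Let $d\geq4$ be even, and let $M$ be a general alternating $d\times d$
matrix of linear forms on $\PP^3$, in characteristic $2$. Then
\[
\Pf\left(M^{(2)}+\begin{pmatrix}\Theta&0\\0&0\end{pmatrix}\right)=0
\]
is an ordinary surface of degree $d$ whose singular locus consists of
exactly $\frac12h(d)=2\binom d3+\frac d2$ nodes.
\end{theo}

This number is the exact maximum for nodal surfaces of finite height
without $2$-torsion in the class group (Corollary \ref{cor:exact}).

The upper bound comes from an inequality which is not tied to $\PP^3$ or
to characteristic $2$. Denote by $\tau(X)$ the total Tjurina number,
the length of $\mathcal Ext^1(\Omega^1_X,\sO_X)$.

\begin{theo}
\label{theo:general}
Let $X\subset\PP^N$ be a normal projective surface in characteristic
$p>0$ which is locally a complete intersection, and let $g$ be the genus
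of a general hyperplane section. Then
\[
\tau(X)\leq 10\chi(\sO_X)-K_X^2+2g+4a(X).
\]
If $X$ has finite height, the term $4a(X)$ can be omitted.
\end{theo}

The proof extends to normal surfaces a result of Nygaard \cite{nygaard},
by which regular $1$-forms on a smooth surface of finite height are
closed. Closedness rules out vector fields of low degree.
That the absence of such vector fields bounds the Tjurina number is a
familiar principle over $\CC$, see \cite{dPW} and \cite{dimca}.

\medskip

\emph{Convention:}
The ground field $K$ is algebraically closed, of characteristic $p>0$ in
Sections \ref{s:forms} and \ref{s:bound} and of characteristic $2$
afterwards. A node is a double point whose projectivized tangent cone is
a smooth conic.

\section{One-forms}
\label{s:forms}

In this section $X\subset\PP^N$ is any normal projective surface, and
$j:X^0\to X$ is the inclusion of the smooth locus. The surface $X$ is
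Cohen--Macaulay with dualizing sheaf $\omega_X=j_*\Omega^2_{X^0}$. We put
\[
\sE=j_*\Omega^1_{X^0},\qquad
r(X)=\operatorname{rank}\bigl(\dd:H^0(\sE)\to H^0(\omega_X)\bigr).
\]

The Cartier operator of $X^0$ induces a $p^{-1}$-linear map
$\sC:\omega_X\to\omega_X$ which kills exact forms and is surjective on
$X^0$. Since $H^2$ is right exact and vanishes on sheaves with finite
support, $\sC$ is surjective, hence bijective, on
$H^2(\omega_X)\cong K$.

Write $H=H^2(X,W\sO_X)$, and let $V$ be the Verschiebung.
Right exactness also gives $H/V^nH=H^2(W_n\sO_X)$.
If $X$ is ordinary, then Frobenius is surjective on $H/VH$, hence on $H$
by successive approximation. So $pH=VH$, and the complete module $H$ is
finitely generated, as stated in the introduction.

\begin{prop}
\label{prop:closed}
One has $r(X)\leq a(X)$. If $X$ has finite height, then $r(X)=0$.
\end{prop}

\begin{proof}
Let $\eta\in H^0(\sE)$. For a local function $u$ we have
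$\sC(u^p\,\dd\eta)=0$. As $\sC$ is bijective on $H^2(\omega_X)$, the form
$\dd\eta$ is orthogonal under Serre duality to the image of Frobenius in
$H^2(\sO_X)$. This proves the first statement.

Assume now that $\dd\eta\neq0$. We use Serre's additive maps \cite{serre}
\[
D_n:W_n\sO_{X^0}\to\Omega^1_{X^0},\qquad
(u_0,\dots,u_{n-1})\mapsto\sum_{i=0}^{n-1}u_i^{p^{n-1-i}-1}\,\dd u_i .
\]
They satisfy $D_n([c]u)=c^{p^{n-1}}D_n(u)$ for $c\in K$.
The morphism of sheaves
\[
W_n\sO_X\to\omega_X,\qquad u\mapsto\sC^n(D_n(u)\wedge\eta),
\]
therefore induces an additive map $\lambda_n:H\to H^2(\omega_X)\cong K$
which kills $pH$ and $V^nH$, and satisfies
$\lambda_n([c]\xi)=c^{1/p}\lambda_n(\xi)$.

On the subsheaf $V^{n-1}\sO_X\subset W_n\sO_X$ our morphism is
\[
(0,\dots,0,u)\mapsto\sC^n(\dd u\wedge\eta)=-\sC^n(u\,\dd\eta).
\]
By Serre duality, multiplication by $\dd\eta$ is a non-zero map from
$H^2(\sO_X)$ to $H^2(\omega_X)$. Since $H\to H^2(\sO_X)$ is onto,
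$\lambda_n$ does not vanish on $V^{n-1}H$, whereas
$\lambda_1,\dots,\lambda_{n-1}$ do. So the $\lambda_n$ are infinitely
many linearly independent $p^{-1}$-linear forms on $H/pH$, and $H$ is not
finitely generated.
\end{proof}

Let $C\subset X^0$ be a general hyperplane section. It is a smooth
connected curve, of genus $g$, and there are exact sequences
\begin{gather}
0\to\sE(-1)\to\sE\to\sE|_C\to0,\label{eq:restr}\\
0\to\sO_C(-1)\to\sE|_C\to\omega_C\to0.\label{eq:conormal}
\end{gather}

\begin{lemma}
\label{lem:h0}
We have $h^0(\sE(-1))\leq2r(X)$ and $h^0(\sE)\leq g+2r(X)$.
\end{lemma}

\begin{proof}
Let $x_0,x_1$ be general linear forms and let
$\theta=x_0\,\dd x_1-x_1\,\dd x_0\in H^0(\sE(2))$.
Away from the finite set $\{x_0=x_1=0\}$, the form $\theta$ vanishes at a
point of $X^0$ only if the $1$-jets of $x_0$ and $x_1$ are proportional
there. This is a condition of codimension $2$ on the pair $(x_0,x_1)$, so
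$\theta$ has finitely many zeros.

Suppose that $\eta\in H^0(\sE(-1))$ and that both $x_0\eta$ and $x_1\eta$
are closed. Then $\dd(x_1/x_0)\wedge x_0\eta=0$, so that
$\theta\wedge\eta=0$. By normality, $\eta$ is the product of $\theta$
with a section of $\sO_X(-3)$, hence $\eta=0$. Thus
$\eta\mapsto(\dd(x_0\eta),\dd(x_1\eta))$ is injective, which gives the
first inequality. The second follows from \eqref{eq:restr} and
\eqref{eq:conormal}.
\end{proof}

\section{Bounding the number of singular points}
\label{s:bound}

\subsection{Proof of Theorem \ref{theo:general}}

From now on $X$ is locally a complete intersection.

\begin{lemma}
\label{lem:RR}
$\tau(X)=10\chi(\sO_X)-K_X^2+2h^0(\sE)-h^1(\sE)$.
\end{lemma}

\begin{proof}
Let $\sN$ be the normal bundle. Dualizing the conormal sequence gives
\[
0\to T_X\to T_{\PP^N}|_X\to\sN\to\mathcal Ext^1(\Omega^1_X,\sO_X)\to0 .
\]
The virtual tangent bundle $T=[T_{\PP^N}|_X]-[\sN]$ has rank $2$ and
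first Chern class $-K_X$. The Riemann--Roch formula holds on $X$ in its
usual form, with the Todd class of $T$ \cite[Cor.\ 18.3.1]{fulton}.
It yields $12\chi(\sO_X)=K_X^2+c_2(T)$ and
\[
\chi(T\otimes\omega_X)=2\chi(\sO_X)-c_2(T)=K_X^2-10\chi(\sO_X).
\]
The reflexive sheaves $\sE$, $T_X\otimes\omega_X$ and
$\mathcal Hom(\sE,\omega_X)$ agree on $X^0$, so they are isomorphic.
Hence $\chi(\sE)=K_X^2-10\chi(\sO_X)+\tau(X)$, and by Serre duality
$h^2(\sE)=\dim\Hom(\sE,\omega_X)=h^0(\sE)$.
\end{proof}

Theorem \ref{theo:general} follows by combining Lemma \ref{lem:RR} with
Lemma \ref{lem:h0} and Proposition \ref{prop:closed}.
\qed

\subsection{Surfaces in $\PP^3$}

Let $X=\{f=0\}\subset\PP^3$ be normal of degree $d\geq4$. Then
$g=\binom{d-1}2$, $\chi(\sO_X)=1+\binom{d-1}3$ and $K_X^2=d(d-4)^2$.
Lemma \ref{lem:RR} becomes
\begin{equation}
\label{eq:tau}
\tau(X)=h(d)+2h^0(\sE)-h^1(\sE).
\end{equation}
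In this situation Lemma \ref{lem:h0} can be improved by one, which is
what is needed for a sharp result on quartics.

\begin{lemma}
\label{lem:strict}
If $X$ is singular and has finite height, then $h^0(\sE)\leq g-1$.
\end{lemma}

\begin{proof}
We know that $H^0(\sE(-1))=0$. For $v\in K^4\setminus\{0\}$ this implies
$\partial_vf\neq0$, since otherwise $\partial_v$ would be a non-zero
section of $T_X(-1)=\sE(3-d)$.

Assume that $h^0(\sE)=g$, and let $C=X\cap\Pi$ for a general plane $\Pi$.
Then all sections of $\omega_C$ lift to $\sE|_C$. So the extension class
of \eqref{eq:conormal}, regarded as a linear form on
$H^0(\omega_C^2(1))$, vanishes on the image of
$H^0(\omega_C)\otimes H^0(\omega_C(1))$. On a plane curve this image is
the whole space, and \eqref{eq:conormal} splits.

The splitting gives a non-zero section of
$T_X(-1)|_C\subset T_{\PP^3}(-1)|_C$. In the Euler sequence, the map
$H^1(\sO_C(-1))\to H^1(\sO_C)^4$ is injective, being dual to the
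surjection $H^0(\omega_C)^4\to H^0(\omega_C(1))$. Our section is
therefore of the form $\partial_v$. Then $\partial_vf$ vanishes on $C$,
hence on $\Pi$, because its degree is less than $d$.

The variety of pairs $(\Pi,[v])$ with $\partial_vf|_\Pi=0$ thus has a
component which dominates the space of planes. It has finite fibres over
the $\PP^3$ of points $[v]$, so it dominates this space too. Consequently,
for general $v$, the surface $\{\partial_vf=0\}$ contains a plane disjoint
from $\Sing(X)$.

On the other hand, the partial derivatives of $f$ have no common factor,
since $\Sing(X)$ is finite. They define a non-constant rational map whose
image is not a curve, for otherwise a general plane would be contracted to
a point. By Bertini's theorem \cite[Thm.\ 6.3]{jouanolou}, the set
$\{\partial_vf=0\}$ is irreducible for general $v$. As it contains
$\Sing(X)\neq\emptyset$, we have reached a contradiction.
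\end{proof}

\begin{cor}
\label{cor:upper}
In characteristic $2$, a normal surface of degree $d\geq4$ and of finite
height has at most $\frac12h(d)+\binom{d-1}2-1$ singular points.
\end{cor}

\begin{proof}
We may assume that the surface is singular, so that
$\tau(X)\leq h(d)+2g-2$ by \eqref{eq:tau} and Lemma \ref{lem:strict}.
A singular point has Tjurina number $1$ only if the Hessian matrix of a
local equation is invertible there. In characteristic $2$ this is an
alternating $3\times3$ matrix, so every singular point contributes at
least $2$ to $\tau(X)$.
\end{proof}

For later use we note that in characteristic $2$ a node, $uv+w^2=0$, has
Tjurina number exactly $2$.

\section{Pfaffian surfaces}
\label{s:pf}

From here on the characteristic is $2$, and $R=K[x_0,x_1,x_2,x_3]$.

\subsection{The Hasse--Witt matrix}

For $I\subset\{0,1,2,3\}$ let $x^I=\prod_{i\in I}x_i$. Every form $f$ can
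be written uniquely as
\[
f=\sum_Ix^If_I^2 .
\]
We call the $f_I$ the \emph{components} of $f$, and denote by $\fa(f)$ the
ideal they generate. If $f$ lies in the ideal generated by the squares of
the elements of an ideal $\mathfrak b$, then all $f_I$ lie in
$\mathfrak b$. In particular $\fa(uf)\subset\fa(f)$ for every form $u$.
The next lemma restates the classical formula for the Hasse--Witt matrix
of a hypersurface.

\begin{lemma}
\label{lem:HW}
For $X=\{f=0\}$ of degree $d$ we have $a(X)=\dim(R/\fa(f))_{d-4}$.
\end{lemma}

\begin{proof}
Under $H^2(\sO_X)\cong H^3(\PP^3,\sO(-d))$, Frobenius becomes
\[
\xi\mapsto f\xi^2=\sum_Ix^I(f_I\xi)^2 .
\]
The module $\bigoplus_mH^3(\sO(m))$ has as basis the monomials all of
whose exponents are negative. In this basis, multiplication by $x^I$ is
injective on squares, and the summands for different $I$ involve different
monomials. So $f\xi^2=0$ if and only if all $f_I\xi$ vanish. As
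$H^3(\sO(-d))$ is dual to $R_{d-4}$, this means that $\xi$ annihilates
$\fa(f)_{d-4}$.
\end{proof}

Thus $a(X)$ is unchanged if we permute components of the same degree,
while the singularities may change completely. We apply this observation
to symmetric determinantal surfaces, which classically have
$\binom{d+1}3$ nodes \cite{cat81}. A suitable permutation will roughly
double this number.

\subsection{The construction}

Let $d\geq4$ be even, and let $M$ be an alternating matrix of linear
forms, with rows and columns numbered $0,\dots,d-1$. Write $\Pf_J$ for
the Pfaffian of the matrix obtained from $M$ by deleting the rows and
columns in $J$. Put
\[
A=M^{(2)}+\begin{pmatrix}\Theta&0\\0&0\end{pmatrix},\qquad
f=\Pf(A),\qquad X=\{f=0\}.
\]
In the following formulas $\{i,j,k,l\}=\{0,1,2,3\}$. We have
$\Theta_{ij}=x_kx_l$ and $\Pf(\Theta)=x_0x_1x_2x_3$. Expanding the
Pfaffian of a sum, we find
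\begin{equation}
\label{eq:f}
f=\Pf_\emptyset^2+\sum_{i<j}x_kx_l\Pf_{ij}^2
+x_0x_1x_2x_3\Pf_{0123}^2 .
\end{equation}
Expanding a symmetric determinant along its diagonal, as in \cite{vGM},
gives on the other hand
\begin{multline}
\label{eq:det}
\det\bigl(M+\diag(x_0,x_1,x_2,x_3,0,\dots,0)\bigr)\\
=\Pf_\emptyset^2+\sum_{i<j}x_ix_j\Pf_{ij}^2+x_0x_1x_2x_3\Pf_{0123}^2 .
\end{multline}
These two forms have the same components, in a different order.

\begin{lemma}
\label{lem:ordinary}
For general $M$, the ideal $\fa(f)$ contains $R_{d-4}$. Hence $X$ is
ordinary.
\end{lemma}

\begin{proof}
The condition is open, so one example is enough. As is customary for such
questions, we use a union of planes. Choose linear forms
$l_0,\dots,l_{d-1}$, any four of them independent, with $l_i=x_i$ for
$i\leq3$. Write $l_m=\sum_ic_{mi}^2x_i$ for $m\geq4$. Replacing the basis
vectors $e_m$ by $e_m+\sum_ic_{mi}e_i$ transforms the symmetric matrix
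$\diag(l_0,\dots,l_{d-1})$ into one with diagonal
$(x_0,x_1,x_2,x_3,0,\dots,0)$. So there is an $M$ for which
\eqref{eq:det} equals $G=l_0\cdots l_{d-1}$, and for this $M$ we have
$\fa(f)=\fa(G)$.

For $\alpha<\beta<\gamma<d-1$ let
$u=u_{\alpha\beta\gamma}=G/(l_\alpha l_\beta l_\gamma l_{d-1})$. Then
\[
uG=u^2\,l_\alpha l_\beta l_\gamma l_{d-1}.
\]
The coefficient of $x_0x_1x_2x_3$ in a product of four linear forms is
their permanent, which here equals their determinant. So the component
$(uG)_{0123}$ is a non-zero constant multiple of $u$, and $u\in\fa(G)$.
At the point $l_\alpha=l_\beta=l_\gamma=0$, the form
$u_{\alpha\beta\gamma}$ is the only one of these $\binom{d-1}3$ forms
which does not vanish. They are therefore a basis of $R_{d-4}$.
\end{proof}

\subsection{The singular points}

Let $\pi:K^d\to K^4$ be the projection to the first four coordinates.
For $x\in K^4\setminus\{0\}$ put $U_x=\pi^{-1}(Kx)$, a subspace of
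codimension $3$.

\begin{lemma}
\label{lem:tangent}
The point $[x]$ is a singular point of $X$ if and only if
$\ker A(x)\cap U_x\neq0$. If $[x]$ is a smooth point of $X$, then $\pi$
maps $\ker A(x)$ isomorphically onto the tangent plane of $X$, viewed as a
subspace of $K^4/Kx$.
\end{lemma}

\begin{proof}
The corank of $A(x)$ is even, and it is positive exactly on $X$. If it is
at least $4$, then the kernel meets $U_x$. Moreover all Pfaffians of size
$d-2$ vanish, so $[x]$ is singular.

Suppose that the kernel has a basis $z,z'$. The differential of $\Pf$ at
$A(x)$ is then $B\mapsto c\cdot{}^tzBz'$ with $c\neq0$. The entries of
$M^{(2)}$ have zero derivatives, while
$\partial_v\Theta_{ij}=x_kv_l+x_lv_k$. By Laplace expansion,
\[
\partial_vf(x)=c\sum_{i<j}(x_kv_l+x_lv_k)(z_iz_j'+z_jz_i')
=c\,\det(x,v,\pi z,\pi z').
\]
Both statements can be read off from this formula.
\end{proof}

\begin{lemma}
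\label{lem:nodes}
For general $M$, all singular points of $X$ are nodes, and none of them
lies on the plane $\{x_0=0\}$. In particular $X$ is normal.
\end{lemma}

\begin{proof}
The matrices $A$ form an affine space $\Aff$. The map $M\mapsto A$ is a
homeomorphism, so it suffices to treat a general $A\in\Aff$. Consider
\[
\sI=\{(A,[x],[u])\mid u\in U_x,\ A(x)u=0\}
\subset\Aff\times\PP^3\times\PP^{d-1}.
\]
The pairs $([x],[u])$ with $u\in U_x$ form a $\PP^{d-4}$-bundle over
$\PP^3$, which has dimension $d-1$. For fixed $x$, the affine map
$A\mapsto A(x)$ is onto the space of alternating matrices, so the
equation $A(x)u=0$ imposes exactly $d-1$ conditions. Hence $\sI$ is an
affine bundle over the variety of pairs. It is irreducible, and
$\dim\sI=\dim\Aff$.

It follows that a proper closed subset of $\sI$ does not dominate $\Aff$.
The condition that $[x]$ be a node with $x_0\neq0$ is open on $\sI$. By
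Lemma \ref{lem:tangent} it only remains to exhibit one such node. Take
\[
M_{01}=x_1,\qquad M_{23}=M_{45}=\dots=M_{d-2,d-1}=x_0,
\]
and let all other entries above the diagonal be zero. Then
\[
f=x_0^{d-3}(x_0+x_1)(x_1^2+x_2x_3),
\]
which has a node at $(1,0,0,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:pf}}

We count the nodes by identifying the cokernel of $A$ (for the general
dictionary between Pfaffians and sheaves of rank two, see
\cite{beauville-det}).

\begin{prop}
\label{prop:resolution}
Whenever $X$ is normal, there is an exact sequence
\[
0\to\sO_{\PP^3}(-3)^d\xrightarrow{\ A\ }\sO_{\PP^3}(-1)^d\to\sE\to0 .
\]
In particular $H^i(\sE)=0$ for all $i$.
\end{prop}

\begin{proof}
Let $\sG$ be the cokernel of $A$. It is annihilated by $\Pf(A)$, so it is
a sheaf on $X$. It has projective dimension one on $\PP^3$, hence depth
two at all closed points of $X$, and therefore $\sG=j_*(\sG|_{X^0})$.

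On $X^0$ the matrix $A$ has constant corank $2$. So $\sG|_{X^0}$ is
locally free, and its dual is the subbundle
$\ker A\subset\sO_{X^0}(1)^d$. By Lemma \ref{lem:tangent}, the
composition of $\pi$ with the Euler map $\sO(1)^4\to T_{\PP^3}$ sends this
subbundle isomorphically onto $T_{X^0}$. Thus
$\sG|_{X^0}\cong\Omega^1_{X^0}$, and $\sG\cong\sE$.
\end{proof}

For general $M$, the surface $X$ is ordinary by Lemma \ref{lem:ordinary}
and has only nodes by Lemma \ref{lem:nodes}. Proposition
\ref{prop:resolution} and \eqref{eq:tau} give $\tau(X)=h(d)$. Since each
node contributes $2$, there are exactly $\frac12h(d)$ of them.
\qed

\section{Odd degrees}
\label{s:odd}

We keep $d\geq4$ even and take $f$ as in \eqref{eq:f}, with $M$ general.
To obtain examples of degree $d+1$, we deform the reducible surface
$\{x_0f=0\}$ without changing the ideal of components.

\subsection{Adding a plane}

Write $x^{\hat\imath}$ for the product of the three variables other than
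$x_i$. By \eqref{eq:f},
\[
x_0f=\sum_{i=0}^3\bigl(x_iP_i^2+x^{\hat\imath}Q_i^2\bigr),
\]
where $P$ and $Q$ are the column vectors with entries
\begin{align*}
P&=(\Pf_\emptyset,\ x_0\Pf_{23},\ x_0\Pf_{13},\ x_0\Pf_{12}),\\
Q&=(x_0\Pf_{0123},\ \Pf_{01},\ \Pf_{02},\ \Pf_{03}).
\end{align*}
They satisfy
\begin{equation}
\label{eq:PQ}
\sum_iP_iQ_i=0,
\end{equation}
because of the classical identity
\[
\Pf_\emptyset\Pf_{0123}=\Pf_{01}\Pf_{23}+\Pf_{02}\Pf_{13}+\Pf_{03}\Pf_{12}.
\]
(If the lower right block of size $d-4$ is invertible, clearing the
off-diagonal blocks reduces this identity to the formula for a
$4\times4$ Pfaffian.)

\begin{lemma}
\label{lem:plane}
The ideal $\fa(x_0f)=(P,Q)$ contains $R_{d-3}$.
\end{lemma}

\begin{proof}
The ideal contains $x_0\fa(f)$, hence $x_0R_{d-4}$ by Lemma
\ref{lem:ordinary}. So we may work in $\bar R=R/(x_0)$. Put $d=2n+2$. We
have to show that the map
\[
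\bar R_{n-2}\oplus\bar R_{n-1}^{\,3}\to\bar R_{2n-1},\qquad
(b,a_1,a_2,a_3)\mapsto b\Pf_\emptyset+\sum_{i=1}^3a_i\Pf_{0i},
\]
is surjective. Both sides have dimension $2n^2+n$, so we prove
injectivity.

Let $L$ be the matrix formed by the last $d-4$ rows of $M$. We claim that
$L:\bar R_{n-2}^{\,d}\to\bar R_{n-1}^{\,d-4}$ is injective. This is
trivial for $n=1$. For $n\geq2$, since the condition is open, we may
specialize to
\[
L=\begin{pmatrix}B_1&0&0&Z\\0&B_2&{}^tZ&0\end{pmatrix},
\]
with general matrices of linear forms $B_1,B_2$ of size $(n-1)\times2$ and
$Z$ of size $(n-1)\times(n-1)$. This is the direct sum of two maps
$\sO_{\PP^2}^{n+1}\to\sO_{\PP^2}(1)^{n-1}$. Both are surjective, as the
rank of such a matrix drops in codimension $3$. The kernel $\sK$ of either
map is a bundle of rank two with determinant $\sO(1-n)$. Hence
$\sK(n-2)\cong\sK^\vee(-1)$ is the cokernel of an injection
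$\sO(-2)^{n-1}\to\sO(-1)^{n+1}$ and has no sections. The claim follows.

Let $M'$ be obtained from $M$ by deleting row and column $0$. Its
submaximal Pfaffians are the $\Pf_{0j}$, $1\leq j\leq d-1$. They have no
common zero in $\PP^2$, because alternating matrices of odd size and
corank at least $3$ form a locus of codimension $3$. By the theorem of
Buchsbaum and Eisenbud \cite{BE}, their syzygies are then generated by the
columns of $M'$.

Now let $(b,a_1,a_2,a_3)$ be in the kernel of our map, and put $a_j=0$ for
$j\geq4$. Since $\Pf_\emptyset=\sum_jM_{0j}\Pf_{0j}$, there is
$u\in\bar R_{n-2}^{\,d-1}$ with
\[
bM_{0j}+a_j=(M'u)_j\qquad(1\leq j\leq d-1).
\]
The equations with $j\geq4$ say that $L$ kills the vector $(b,u)$. So
$b=0$ and $u=0$, and the remaining equations give $a_1=a_2=a_3=0$.
\end{proof}

\subsection{Deforming to a nodal surface}

\begin{prop}
\label{prop:odd}
For every even $d\geq4$ there is an ordinary surface of degree $d+1$ with
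at least $\frac12h(d)$ nodes and no other singularities.
\end{prop}

\begin{proof}
For an alternating $4\times4$ matrix $\Lambda$ of linear forms, let
\[
f_\Lambda=\sum_{i=0}^3\bigl(x_i(P+\Lambda Q)_i^2+x^{\hat\imath}Q_i^2\bigr).
\]
Then $\fa(f_\Lambda)=(P,Q)$, so all surfaces $\{f_\Lambda=0\}$ are
ordinary by Lemmas \ref{lem:HW} and \ref{lem:plane}. The degree being odd,
Euler's formula shows that the singular scheme is defined by the gradient
\[
\nabla f_\Lambda=P^{(2)}+\bigl(\Lambda^{(2)}+\Theta\bigr)Q^{(2)} .
\]
By Lemma \ref{lem:plane}, $P$ and $Q$ have no common zero in $\PP^3$.
Hence all singular points lie in the open set $Y=\{Q\neq0\}$.

By \eqref{eq:PQ}, the gradient takes its values in the rank three bundle
on $Y$ of vectors orthogonal to $Q^{(2)}$. Let $\Aff'$ be the vector space
of matrices $\Lambda^{(2)}$. At each point of $Y$, the map
$\Lambda^{(2)}\mapsto\Lambda^{(2)}Q^{(2)}$ sends $\Aff'$ onto the fibre of
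this bundle. The scheme
\[
\sJ=\{\nabla f_\Lambda=0\}\subset\Aff'\times Y
\]
is therefore an affine bundle over $Y$. It is smooth and irreducible, of
the same dimension as $\Aff'$.

The fibre of $\sJ\to\Aff'$ over $0$ is the singular scheme of
$\{x_0f=0\}$. By Lemma \ref{lem:nodes}, the $\frac12h(d)$ nodes of $X$ are
also nodes of this surface. So the open subset $\sJ^0\subset\sJ$
corresponding to nodes is not empty, and its complement does not dominate
$\Aff'$. Thus a general $\{f_\Lambda=0\}$ has only nodes.

Finally, $\sJ^0\to\Aff'$ is a quasi-finite morphism between smooth
varieties of the same dimension, hence flat. The length of its general
fibre is then at least that of the fibre over $0$, which is at least
$h(d)$. Each node has length $2$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

The upper bound is Corollary \ref{cor:upper}. The lower bound is Theorem
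\ref{theo:pf} in even degree and Proposition \ref{prop:odd} in odd degree,
ordinary surfaces having finite height. Both bounds are of the form
$d^3/3+O(d^2)$.
\qed

\section{Further results}

The gap between the two bounds of Theorem \ref{theo:main} in even degree
comes from the term $h^0(\sE)$ in \eqref{eq:tau}. On a nodal surface this
term is governed by the $2$-torsion $\Cl(X)[2]$ of the class group, the
group which records the even sets of nodes.

\begin{prop}
\label{prop:code}
Let $X\subset\PP^3$ be a surface of degree $d$ and of finite height whose
singularities are $\nu$ nodes. Then $h^0(\sE)=\dim_{\FF_2}\Cl(X)[2]$.
Consequently
\[
\dim_{\FF_2}\Cl(X)[2]\geq\nu-\tfrac12h(d).
\]
\end{prop}

\begin{proof}
All forms in $H^0(\sE)$ are closed by Proposition \ref{prop:closed}, so
the Cartier operator acts on this space. Its kernel consists of the
locally exact forms, and is isomorphic to the kernel of Frobenius on
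$H^1(X^0,\sO)$. Since $H^1(X,\sO_X)=0$, the group $H^1(X^0,\sO)$ embeds
into the sum of the local cohomology groups $H^2_x(\sO_X)$ at the nodes.
Frobenius is injective on these, because $uv+w^2=0$ is $F$-pure by
Fedder's criterion \cite{fedder}.

The Cartier operator is thus bijective on $H^0(\sE)$, and its fixed
vectors form an $\FF_2$-space of dimension $h^0(\sE)$. By Cartier's
theorem they are the global sections of $\sO^*/(\sO^*)^2$ on $X^0$, and
these form the group $\Pic(X^0)[2]=\Cl(X)[2]$. The inequality now follows
from \eqref{eq:tau}.
\end{proof}

This should be compared with Beauville's inequality over $\CC$
\cite{beauville-nodes}, where the larger number $b_2$ stands in place of
$h(d)$. Together with Theorem \ref{theo:pf} and Proposition
\ref{prop:resolution}, it gives an exact answer in every even degree.

\begin{cor}
\label{cor:exact}
Let $d\geq4$ be even. Among nodal surfaces $X\subset\PP^3$ of degree $d$
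and of finite height with $\Cl(X)[2]=0$, the maximal number of nodes is
exactly $2\binom d3+\frac d2$.
\end{cor}

\begin{rem}
For $d=4$ this number is $10$. The general quartic $x_0x_1x_2x_3+q^2=0$
has $12$ nodes \cite{CS3} and is ordinary by Lemma \ref{lem:HW}. So the
condition on the class group cannot be dropped, and the upper bound of
Theorem \ref{theo:main} is attained for $d=4$.
\end{rem}

We finish with the other extreme of Theorem \ref{theo:general}. The
following surfaces are the direct analogues of the $14$-nodal quartics of
\cite[\S3]{CS2}.

\begin{ex}
\label{ex:strange}
Let $d=2m\geq4$ and
\[
X=\{B(x_0,x_1,x_2)+q(x_0,x_1,x_2,x_3)^2=0\},
\]
where $B$ and $q$ are general of degrees $d$ and $m$. By
\cite[\S3.1]{CS2}, the gradient of $B$ vanishes at $d^2-3d+3$ reduced
points of $\PP^2$. The singular points of $X$ are the points lying above
these. There are $m$ above each, with local equation $uv+w^2=0$. So $X$
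has $\frac12d(d^2-3d+3)$ nodes, and $\tau(X)=d^3+O(d^2)$.

The equation has four non-zero components, which are a regular sequence of
degrees $m,m-1,m-1,m-1$. Lemma \ref{lem:HW} gives
\[
a(X)=\binom{2m-1}3-\binom{m-1}3-3\binom m3=\frac{d^3}{12}+O(d^2).
\]
Hence $\tau(X)=h(d)+4a(X)+O(d^2)$, and the coefficient $4$ in Theorem
\ref{theo:general} cannot be lowered.
\end{ex}

\end{document}
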